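# On the symmetry of thin-wall vacuum bubbles with gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coleman and De Luccia computed the decay rate of a false vacuum on the assumption that the instanton of least action is $O(4)$-invariant. We prove this for thin walls, with no hypothesis of symmetry, whenever the two vacuum energies do not have opposite signs. For an anti-de Sitter or flat false vacuum we classify all instantons in every dimension, using a conformal change and the positive mass theorem. For a de Sitter false vacuum, where other instantons do exist, we obtain a sharp lower bound for the action.

## 1. Introduction

The decay rate of a false vacuum is governed by the nontrivial Euclidean solution of least action. Without gravity this solution is $O(4)$-invariant, by a theorem of Coleman, Glaser and Martin [CGM]. For thin walls the corresponding fact is Alexandrov's theorem [Al]. Coleman and De Luccia [CDL] assumed that the symmetry persists when gravity is included, and this assumption also underlies the theory of membrane nucleation [BT], where the walls are exactly thin.

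Competing solutions with $O(3)\times O(2)$ symmetry were examined in [GM] and [MW]. More recently, Oshita, Shoji and Yamaguchi [OSY] derived the minimality of the symmetric thin-wall bubble from the AdS/CFT correspondence, when the bubble is very large and the two AdS radii are nearly equal. They asked about small bubbles, unequal radii, and flat or de Sitter backgrounds. We know of no earlier proof for thin walls in any range of the parameters.

A thin-wall instanton consists of Einstein manifolds, $\mathrm{Ric}=(n-1)kg$, called chambers. They are joined along walls on which the outward second fundamental forms satisfy Israel's condition [Is]
$$\mathrm{II}+\mathrm{II}'=\sigma\gamma .\tag{1.1}$$
Here $\gamma$ is the metric of the wall and the constant $\sigma>0$ is its tension (see Definition 2.1). The instanton is *of type* $(k_+,k_-,\sigma)$, with $k_-<k_+$, if every wall has tension $\sigma$ and separates a chamber with $k=k_+$ from one with $k=k_-$.

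The symmetric examples are as follows. Let $\mathbb B(k,h)$ be the geodesic ball, in the simply connected space form of curvature $k$, whose boundary has principal curvatures $h$. It exists if $k>0$, or if $k\le 0$ and $h>\sqrt{-k}$. Put
$$h_\pm=\frac{\sigma^2+k_\mp-k_\pm}{2\sigma},\qquad \rho^{-2}=k_++h_+^2=k_-+h_-^2 .\tag{1.2}$$
If $k_+>0$, the *Coleman–De Luccia bubble* is the union of $\mathbb B(k_+,h_+)$ and $\mathbb B(k_-,h_-)$ along their common boundary, a sphere of radius $\rho$. If $k_+\le0$ and
$$\sigma<\sqrt{-k_-}-\sqrt{-k_+},\tag{1.3}$$
it is the space form of curvature $k_+$ with a ball $\mathbb B(k_+,-h_+)$ replaced by $\mathbb B(k_-,h_-)$.

When $k_+\le 0$ we rescale so that $k_+\in\{0,-1\}$, and we require the instanton to approach the false vacuum at infinity (see Definition 3.1).

**Theorem 1.1.** *Suppose that $(M^n,g)$, $n\ge3$, is a thin-wall instanton of type $(k_+,k_-,\sigma)$ which is asymptotic to the space form of curvature $k_+\in\{0,-1\}$. Then (1.3) holds, and $(M,g)$ is obtained from that space form by replacing finitely many disjoint balls $\mathbb B(k_+,-h_+)$ with copies of $\mathbb B(k_-,h_-)$.*

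The method comes from Qing's proof of the uniqueness of AdS space-time [Q1] (see also [Q2]). There a Bochner formula shows that a conformal factor built from the lapse produces nonnegative scalar curvature, after which the positive mass theorem with corners [Mi] applies. An instanton has no lapse, so we create one by solving a Dirichlet problem in the true vacuum. The wall has constant mean curvature, and this supplies the boundary condition for the maximum principle, as in Payne's estimate for the torsion function [Pa]. The outcome is that a conformal change can trade the tension of the wall for the difference in vacuum energy:

**Lemma 1.2.** *Suppose that $k_+\le 0$ and (1.3) holds. Let $(\Omega^n,g)$ be compact and connected, with $\mathrm{Ric}=(n-1)k_-g$ and nonempty boundary of mean curvature $(n-1)h_-$. Then there is a conformal metric $\tilde g$, equal to $g$ at the boundary, with*
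$$\tilde R\ge n(n-1)k_+,\qquad \tilde H\ge-(n-1)h_+ .\tag{1.4}$$
*If $\tilde R\equiv n(n-1)k_+$, then $(\Omega,g)=\mathbb B(k_-,h_-)$, the metric $\tilde g$ is Einstein, and $\widetilde{\mathrm{II}}=-h_+\gamma$.*

For a de Sitter false vacuum the instantons are compact. The examples in [GM] show that they need not be built from round balls, so one has to compare actions. In dimension four the action is
$$I=-\frac1{16\pi G}\Big\{\sum_{\text{chambers}}\int_\Omega(R-6k)+\sum_{\text{walls}}\int_\Sigma(2H+2H'-4\sigma)\Big\},\tag{1.5}$$
the physical tension being $\sigma/4\pi G$. Here we can allow any number of vacua and tensions.

**Theorem 1.3.** *Suppose that $(M^4,g)$ is a compact thin-wall instanton with walls $\Sigma_1,\dots,\Sigma_N$, and that $k\ge0$ in every chamber. Let $I_j$ be the action of the bubble $\mathbb B(k,h)\cup\mathbb B(k',h')$ having the same tension and the same two adjacent curvatures $k,k'$ as $\Sigma_j$. Then*
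$$I(M,g)\ge\min_jI_j .$$
*If $k>0$ in some chamber, equality holds only when $N=1$ and $(M,g)$ is that bubble.*

The proof again removes the tension by a conformal change. The place of the positive mass theorem is now taken by an inequality of Gursky [Gu], which we combine with the volume comparison of Heintze and Karcher [HK]. Together the two theorems give

**Corollary 1.4.** *Let $n=4$, and suppose that $k_-<k_+\le0$ or $0\le k_-<k_+$. Consider the instantons of type $(k_+,k_-,\sigma)$ that are asymptotic to the false vacuum in the first case and compact in the second. Their action, relative to that of the false vacuum, is at least*
$$B=\frac{\pi\rho^2}{2G}\Big(\frac1{1-\rho h_+}-\frac1{1+\rho h_-}\Big),\tag{1.6}$$
*and equality holds only for the Coleman–De Luccia bubble.*

This covers both decays computed in [CDL], from de Sitter space to flat space and from flat space to anti-de Sitter space. We do not settle the case $k_-<0<k_+$ (see Remark 4.4), and we do not treat walls of finite thickness.

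## 2. Thin-wall instantons

In this section we fix the definition and collect its elementary consequences. Second fundamental forms are taken with respect to the outward unit normal $\nu$, so that a Euclidean ball has $\mathrm{II}>0$. We write $H=\operatorname{tr}\mathrm{II}=(n-1)h$.

**Definition 2.1.** *A thin-wall instanton is a connected, oriented, complete space $(M^n,g)$, $n\ge 3$, with the following structure.*

*1) It is the union of finitely many chambers. Each is a smooth connected Riemannian manifold with nonempty compact boundary and $\mathrm{Ric}=(n-1)kg$, where $k$ depends on the chamber.*

*2) The boundary components of the chambers are identified in pairs by isometries. The resulting hypersurfaces are the walls.*

*3) On each wall, (1.1) holds for some constant $\sigma>0$.*

**Lemma 2.2.** *On a wall between chambers with constants $k$ and $k'$,*
$$h=\frac{\sigma^2+k'-k}{2\sigma},\qquad h'=\frac{\sigma^2+k-k'}{2\sigma}.\tag{2.1}$$

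*Proof.* By (1.1), $h+h'=\sigma$, and the trace-free parts satisfy $\mathring{\mathrm{II}}{}'=-\mathring{\mathrm{II}}$. The Gauss equation gives
$$R_\gamma=(n-1)(n-2)(k+h^2)-|\mathring{\mathrm{II}}|^2 ,$$
and likewise on the other side. Hence $k+h^2=k'+h'^2$, and (2.1) follows. $\square$

Thus walls have constant mean curvature, although they need not be umbilical. A wall without tension is almost invisible:

**Lemma 2.3.** *Suppose that smooth Riemannian manifolds are glued along isometric boundaries with $\mathrm{II}+\mathrm{II}'=0$. Then the glued metric is $C^{1,1}$ in the smooth structure given by the normal collars. If all the pieces are Einstein with the same constant, it is smooth in harmonic coordinates.*

*Proof.* Across a wall the metric is $dt^2+\gamma_t$. The family $\gamma_t$ is smooth for $t\ge0$ and for $t\le0$, and the two values of $\partial_t\gamma_t$ at $t=0$ agree. This proves the first claim. In harmonic coordinates the metric lies in $W^{2,p}$ for all $p<\infty$ and solves the Einstein equation almost everywhere. That equation is then elliptic, so the metric is smooth [DK]. $\square$

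For a compact instanton of dimension four, (1.5) reduces to
$$I=-\frac{3}{8\pi G}\,\mathcal S,\qquad \mathcal S=\sum_{\text{chambers}}k|\Omega|+\sum_{\text{walls}}\frac\sigma3|\Sigma| .\tag{2.2}$$
We will need two identities for the model balls.

**Lemma 2.4.** *Let $n=4$, $\mathbb B=\mathbb B(k,h)$ and $\rho^{-2}=k+h^2$. Then*
$$k^2|\mathbb B|+\Big(kh+\frac23h^3\Big)|\partial\mathbb B|=\frac{4\pi^2}3,\qquad k|\mathbb B|+\frac h3|\partial\mathbb B|=\frac{4\pi^2}3\,\frac{\rho^2}{1+\rho h}.\tag{2.3}$$

*Proof.* Put $c=\rho h$, so that $k\rho^2=1-c^2$. Also $|\partial\mathbb B|=2\pi^2\rho^3$. If $k=0$ then $c=1$, and both identities are immediate. Otherwise write the metric as $dr^2+J(r)^2g_{S^3}$, where $J''=-kJ$ and $J'^2=1-kJ^2$. The substitution $y=J'$ gives
$$k^2|\mathbb B|=2\pi^2\int_c^1(1-y^2)\,dy=\frac{2\pi^2}3(1-c)^2(2+c),$$
from which (2.3) follows. $\square$

## 3. Asymptotically hyperbolic and asymptotically flat instantons

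In this section we prove Lemma 1.2 and Theorem 1.1. Write $k_+=-a^2$ and $k_-=-b^2$, with $a\in\{0,1\}$ and $b>a$. Let $g_0$ be the Euclidean metric if $a=0$ and the hyperbolic metric if $a=1$. Let $r$ be the $g_0$-distance from an origin, and let $S_r$ denote its level sets.

**Definition 3.1.** *We say that $(M,g)$ is asymptotic to the space form of curvature $-a^2$ if the complement of a compact set containing all the walls is diffeomorphic to $\{r>r_0\}$, and $g-g_0\in C^{2,\alpha}_{-\tau}$ there. For $a=0$ the weight is $r$, and we require $\tau>\frac{n-2}2$. For $a=1$ the weight is $e^r$, and we require $\tau>\max\{2,\frac n2\}$.*

Put $e=g-g_0$ and $\phi=\cosh ar$. The mass is
$$m(g)=\lim_{r\to\infty}\int_{S_r}\big[\phi(\operatorname{div}e-d\operatorname{tr}e)+(\operatorname{tr}e)\,d\phi-e(\nabla\phi,\cdot)\big](\partial_r),\tag{3.1}$$
where all operations refer to $g_0$. We rely on two known facts.

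(A) *If $\mathrm{Ric}=-(n-1)a^2g$ outside a compact set, then $m(g)=0$.* Indeed, the mass is a multiple of the flux at infinity of the Einstein tensor, with its cosmological term, against a conformal Killing field of $g_0$ [He].

(B) *Suppose that $g$ is smooth and complete, has the asymptotics of Definition 3.1, and satisfies $R+n(n-1)a^2\ge0$. Suppose also that this function is integrable if $a=0$, and lies in $C^{0,\alpha}_{-n-\epsilon}$ for some $\epsilon>0$ if $a=1$. Then $m(g)\ge0$, with equality only for the space form.*

Statement (B) is the positive mass theorem. For $a=0$ see [SY], [Sc] when $n\le7$, and [BW] in general. For $a=1$ see [Wa], [CH] in the spin case, [CD], [HKLZ] in general, and [HJM] for the equality case.

We first determine how the chambers fit together. The following second variation argument is standard (compare [Ka]).

**Lemma 3.2.** *Let $\Omega$ be compact and connected with $\mathrm{Ric}\ge-(n-1)\lambda^2g$, where $\lambda\ge0$. Suppose that $\partial\Omega$ is the disjoint union of two nonempty closed hypersurfaces $N_1$ and $N_2$. If $h>\lambda$ on $N_1$, then $h<-\lambda$ somewhere on $N_2$.*

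*Proof.* Take a shortest geodesic from $N_1$ to $N_2$, of length $L$. Let $h_1,h_2$ be the values of $h$ at its ends. Sum the second variations of length in the directions $e^{-\lambda t}E_i$, where the $E_i$ form a parallel orthonormal frame normal to the geodesic. This gives
$$0\le\int_0^L2\lambda^2e^{-2\lambda t}dt-h_1-h_2e^{-2\lambda L}=(\lambda-h_1)-(\lambda+h_2)e^{-2\lambda L}.$$
Hence $h_2<-\lambda$. $\square$

**Lemma 3.3.** *Under the assumptions of Theorem 1.1, (1.3) holds. The unbounded chamber $\Omega_0$ is the only one with $k=k_+$, and every other chamber has connected boundary.*

*Proof.* On a large sphere $S_r$ we have $h=r^{-1}+O(r^{-1-\tau})$ if $a=0$, and $h=\coth r+O(e^{-\tau r})$ if $a=1$. In both cases $h>a$. Apply Lemma 3.2 to the part of $\Omega_0$ inside $S_r$. By Lemma 2.2 we obtain $h_+<-a$. By (1.2) this says that $(a+\sigma)^2<b^2$, which is (1.3).

It follows that $\rho^{-2}=h_+^2-a^2>0$ and $h_-=\sigma-h_+>0$, so $h_->b$. By Lemma 3.2, a chamber with $k=k_-$ cannot have two boundary components. Since $M$ is connected, it consists of $\Omega_0$ and the chambers adjacent to it. $\square$

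Next we construct the function that plays the role of the lapse.

**Lemma 3.4.** *Let $\Omega$ be compact and connected with $\mathrm{Ric}=-(n-1)b^2g$. Suppose that $\partial\Omega$ has constant mean curvature $(n-1)h$ with $h>b$, and put $\rho^{-2}=h^2-b^2$. Let $V$ solve*
$$\Delta V=nb^2V\ \text{ in }\Omega,\qquad V=\rho h\ \text{ on }\partial\Omega .\tag{3.2}$$
*Then*
$$Q:=V^2-b^{-2}|\nabla V|^2-1\ge0\ \text{ in }\Omega,\qquad 0<V_\nu\le b^2\rho\ \text{ on }\partial\Omega .\tag{3.3}$$
*If $Q\equiv0$, then $\nabla^2V=b^2Vg$ and $\Omega=\mathbb B(-b^2,h)$.*

*Proof.* By the maximum principle and Hopf's lemma, $0<V<\rho h$ in the interior and $V_\nu>0$ on the boundary. Bochner's formula gives $\frac12\Delta|\nabla V|^2=|\nabla^2V|^2+b^2|\nabla V|^2$. Therefore
$$-\Delta Q=2b^{-2}\,|\nabla^2V-b^2Vg|^2 .\tag{3.4}$$
So $Q$ attains its minimum at a boundary point $x$, and $Q_\nu(x)\le0$.

Since $V$ is constant on $\partial\Omega$, we have $\nabla^2V(\nu,\nu)=nb^2V-(n-1)hV_\nu$ there. Consequently
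$$\tfrac12Q_\nu=V_\nu\big(V-b^{-2}\nabla^2V(\nu,\nu)\big)=(n-1)\,hV_\nu\,(b^{-2}V_\nu-\rho).$$
Thus $V_\nu(x)\le b^2\rho$, and $Q(x)\ge\rho^2(h^2-b^2)-1=0$. This proves $Q\ge0$. On the boundary $Q=b^2\rho^2-b^{-2}V_\nu^2$, so (3.3) follows.

Suppose that $Q\equiv0$. Then $\nabla^2V=b^2Vg$ by (3.4), and we finish with an argument of Obata type, as in [Q1]. At an interior minimum point $o$ we have $V(o)=1$. So $V=\cosh bs$ along every unit speed geodesic from $o$, and each of them reaches $\partial\Omega$ exactly when $\cosh bs=\rho h$.

Regard $s=b^{-1}\operatorname{arccosh}V$ as a function on $\{V>1\}$. It satisfies
$$|\nabla s|=1,\qquad \nabla^2s=b\coth(bs)\,(g-ds^2).$$
The geodesics from $o$ are therefore integral curves of $\nabla s$, and they do not meet again. In polar coordinates,
$$g=ds^2+b^{-2}\sinh^2(bs)\,g_{S^{n-1}}.$$
So $\exp_o$ embeds $\mathbb B(-b^2,h)$ isometrically and takes its boundary into $\partial\Omega$. The image is open and closed, and hence equals $\Omega$. $\square$

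*Proof of Lemma 1.2.* As in Lemma 3.3, (1.3) implies $h_->b$. Take $V$ from Lemma 3.4 with $h=h_-$, and set
$$\tilde g=u^{-2}g,\qquad u=c_0+c_1V,\qquad c_0=1-\frac{\sigma h_-}{b^2},\qquad c_1=\frac{\sigma}{b^2\rho}.\tag{3.5}$$
Then $u=1$ on $\partial\Omega$. We have $2\sigma h_-=\sigma^2+b^2-a^2$ and $\sigma<b$. Hence $c_0=(a^2+b^2-\sigma^2)/2b^2>0$, and $u>0$. Moreover
$$b^2(c_0^2-c_1^2)=b^2-2\sigma h_-+\sigma^2=a^2 .$$
The transformation laws for scalar and mean curvature give
$$\frac{\tilde R}{n(n-1)}=-b^2u^2+\frac2nu\Delta u-|\nabla u|^2=b^2\big(c_1^2(Q+1)-c_0^2\big)=-a^2+b^2c_1^2Q\tag{3.6}$$
and
$$\tilde h=h_--c_1V_\nu\ge h_--\sigma=-h_+ .\tag{3.7}$$
By (3.3), this proves (1.4).

If $\tilde R\equiv -n(n-1)a^2$, then $Q\equiv0$. So $\Omega=\mathbb B(k_-,h_-)$ and $V_\nu=b^2\rho$, which gives $\widetilde{\mathrm{II}}=-h_+\gamma$. Finally, the trace-free Ricci tensor of $\tilde g$ is the trace-free part of $(n-2)u^{-1}\nabla^2u$, and this vanishes. $\square$

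We need the positive mass theorem in the following form. It is a variant of the results of [Mi] and [BQ], and we derive it from (B).

**Lemma 3.5.** *Suppose that $(M,\tilde g)$ is glued from smooth pieces along isometric compact boundaries, with $\tilde H+\tilde H'\ge0$ on each wall and $\tilde R\ge-n(n-1)a^2$ on each piece. Suppose that $\tilde g$ has the asymptotics of Definition 3.1 and is Einstein outside a compact set. Then $\tilde R\equiv-n(n-1)a^2$.*

*Proof.* Assume not, and put $c_n=\frac{n-2}{4(n-1)}$. Choose a smooth function $f\not\equiv0$, with compact support away from the walls, such that
$$0\le f\le c_n\big(\tilde R+n(n-1)a^2\big).$$

By [Mi, Proposition 3.1] there are $C^2$ metrics $g_\delta$ with three properties. They agree with $\tilde g$ outside the $\delta$-neighborhood of the walls, they converge uniformly to $\tilde g$, and their scalar curvatures $R_\delta$ are bounded below independently of $\delta$. After a further mollification we may take them to be smooth. Subtracting a cutoff function near the walls from $f$, we obtain smooth, uniformly bounded functions $f_\delta$, supported in a fixed compact set, with
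$$f_\delta\le c_n\big(R_\delta+n(n-1)a^2\big),\qquad f_\delta\to f\ \text{ in } L^p \text{ for all } p<\infty .$$

Consider the problem
$$-\Delta_{g_\delta}z+(na^2+f_\delta)z=f_\delta,\qquad z\to0\ \text{ at infinity}.\tag{3.8}$$
The negative part of $f_\delta$ tends to zero in $L^{n/2}$. By the Sobolev inequality, the operator is therefore uniformly coercive for small $\delta$, with respect to $\int(|\nabla z|^2+a^2z^2)$. So (3.8) has a solution $z_\delta$, with uniformly bounded energy. By the De Giorgi–Nash estimate, $z_\delta$ converges locally uniformly to the weak solution $z_0$ of the same problem for $\tilde g$ and $f$.

Both $z_0$ and $1-z_0$ are supersolutions of $-\Delta+na^2+f$. The strong maximum principle gives $0<z_0<1$. Hence, for small $\delta$, the function $z=z_\delta$ satisfies $0<z<1$ on the region enclosed by a fixed large sphere. Outside that sphere $\Delta z=na^2z$, so the same bounds hold there.

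Fix such a $\delta$. Let $w=1-z$, $\hat g=w^{4/(n-2)}g_\delta$ and $p=\frac{n+2}{n-2}$. Using $w^p\ge1-pz$, we find
$$c_n\hat R\,w^p=-\Delta w+c_nR_\delta w\ge na^2z-\tfrac{n(n-2)}4a^2w\ge-\tfrac{n(n-2)}4a^2w^p .$$
Thus $\hat R\ge-n(n-1)a^2$.

Near infinity we compare $z$ with the following barriers for $\Delta-na^2$.

- If $a=0$, then $r^{-s}$ is a supersolution for $0<s<n-2$, and $r^{2-n}(1+r^{-\epsilon})$ is a subsolution for $0<\epsilon<\tau$.
- If $a=1$, then $e^{-sr}$ is a supersolution for $0<s<n$, and $e^{-nr}(1+e^{-r})$ is a subsolution.

With Schauder estimates this gives $z\in C^{2,\alpha}_{-s}$ for every such $s$. It also gives, for some $c>0$,
$$z\ge c\,r^{2-n}\quad(a=0),\qquad z\ge c\,e^{-nr}\quad(a=1).\tag{3.9}$$
Outside a compact set, $\hat R+n(n-1)a^2$ vanishes if $a=0$. If $a=1$, it is a smooth function of $z$ of size $O(z^2)$. So (B) applies to $\hat g$.

By (A), $m(g_\delta)=0$. The quadratic terms do not contribute to (3.1), and therefore
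$$0\le m(\hat g)=\frac1{c_n}\lim_{r\to\infty}\int_{S_r}(\phi\,\partial_rz-z\,\partial_r\phi)=\frac1{c_n}\lim_{r\to\infty}|S_r|_{g_0}\,\phi^2\,\frac{d}{dr}\Big(\frac{\bar z}\phi\Big),$$
where $\bar z(r)$ is the mean of $z$ over $S_r$. It follows that $-(\bar z/\phi)'\le o(1)\,|S_r|_{g_0}^{-1}\phi^{-2}$. Integrating from $r$ to infinity gives $\bar z=o(r^{2-n})$ if $a=0$, and $\bar z=o(e^{-nr})$ if $a=1$. This contradicts (3.9). $\square$

*Proof of Theorem 1.1.* By Lemma 3.3, (1.3) holds and Lemma 1.2 applies to every bounded chamber. Let $\tilde g$ be the resulting metric on those chambers, and let $\tilde g=g$ on $\Omega_0$. The boundary of $\Omega_0$ has mean curvature $(n-1)h_+$. So, by (1.4), $\tilde g$ satisfies the hypotheses of Lemma 3.5, and $\tilde R\equiv n(n-1)k_+$.

By Lemma 1.2, each bounded chamber is a copy of $\mathbb B(k_-,h_-)$, on which $\tilde g$ is Einstein with $\widetilde{\mathrm{II}}=-h_+\gamma$. By (1.1), the second fundamental form of $\partial\Omega_0$ is $(\sigma-h_-)\gamma=h_+\gamma$. Lemma 2.3 now shows that $(M,\tilde g)$ is a smooth Einstein manifold. By (A) and (B), it is the space form of curvature $k_+$.

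In this space form the walls are closed, connected, totally umbilical hypersurfaces with principal curvatures $-h_+$. Hence they bound disjoint copies of $\mathbb B(k_+,-h_+)$, whose exterior is $\Omega_0$. $\square$

## 4. Compact instantons

In this section $n=4$, and we prove Theorem 1.3 and Corollary 1.4. Let $P=\frac12(\mathrm{Ric}-\frac R6g)$ be the Schouten tensor, and set
$$q[g]=\tfrac13\big((\operatorname{tr}P)^2-|P|^2\big)=\tfrac1{144}R^2-\tfrac1{12}|\mathring{\mathrm{Ric}}|^2 .$$
On a closed smooth $4$-manifold, $\int q\,dv$ is conformally invariant. Gursky [Gu] observed that it can be bounded by evaluating it on a Yamabe minimizer. If $Y$ denotes the Yamabe constant, the solution of the Yamabe problem [LP] gives
$$\int q\,dv\le\frac{Y^2}{144},\qquad Y\le12\,|S^4|^{1/2},\qquad |S^4|=\frac{8\pi^2}3 .\tag{4.1}$$
To use this in the presence of walls we need the local form of the conformal invariance.

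**Lemma 4.1.** *If $\mathrm{Ric}=3kg$, then for every smooth function $\omega$,*
$$e^{4\omega}q[e^{2\omega}g]=k^2+\operatorname{div}\Big(-k\nabla\omega+\tfrac13\big(\Delta\omega\,\nabla\omega-\nabla_{\nabla\omega}\nabla\omega+|\nabla\omega|^2\nabla\omega\big)\Big).\tag{4.2}$$

*Proof.* The Schouten tensor of $e^{2\omega}g$ is $\frac k2g+T$, where
$$T=-\nabla^2\omega+d\omega\otimes d\omega-\tfrac12|\nabla\omega|^2g .$$
So the left side of (4.2) equals $k^2+k\operatorname{tr}T+\frac13((\operatorname{tr}T)^2-|T|^2)$. Here $\operatorname{tr}T=-\Delta\omega-|\nabla\omega|^2$, and
$$(\operatorname{tr}T)^2-|T|^2=(\Delta\omega)^2-|\nabla^2\omega|^2+\operatorname{div}(|\nabla\omega|^2\nabla\omega).$$
By Bochner's formula,
$$(\Delta\omega)^2-|\nabla^2\omega|^2=\operatorname{div}(\Delta\omega\,\nabla\omega-\nabla_{\nabla\omega}\nabla\omega)+3k|\nabla\omega|^2 .$$
The two terms $k|\nabla\omega|^2$ cancel, and (4.2) follows. $\square$

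**Lemma 4.2.** *Under the assumptions of Theorem 1.3,*
$$\mathcal E:=\sum_{\text{chambers}}k^2|\Omega|+\sum_{\text{walls}}\Big(kh+\frac23h^3+k'h'+\frac23h'^3\Big)|\Sigma|\ \le\ |S^4| .\tag{4.3}$$

*Proof.* On each chamber choose a smooth function $\omega$ with $\omega=0$ and $\omega_\nu=-h$ on the boundary. Put $\tilde g=e^{2\omega}g$. The boundary metrics do not change, and $\widetilde{\mathrm{II}}=\mathring{\mathrm{II}}$. The trace-free part of (1.1) then says that $\widetilde{\mathrm{II}}+\widetilde{\mathrm{II}}{}'=0$. By Lemma 2.3, the chambers glue to a closed manifold with a $C^{1,1}$ metric $\tilde g$.

On the boundary of a chamber, $\nabla\omega=-h\nu$ and $\Delta\omega-\nabla^2\omega(\nu,\nu)=-3h^2$. So the normal component of the vector field in (4.2) is $kh+\frac23h^3$. Integrating (4.2) over all chambers gives
$$\int q[\tilde g]\,d\tilde v=\mathcal E .\tag{4.4}$$

On each chamber the form $\int(6|\nabla\psi|^2+R\psi^2)+2\int_\partial H\psi^2$ is conformally covariant. Also $\tilde H=0$ and $H+H'=3\sigma$. Hence, for every Lipschitz function $\psi$ and $\chi=e^\omega\psi$,
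$$\int(6|\nabla\psi|_{\tilde g}^2+\tilde R\psi^2)\,d\tilde v=\sum\int_\Omega(6|\nabla\chi|^2+12k\chi^2)+\sum6\sigma\int_\Sigma\chi^2\ \ge0 .\tag{4.5}$$

Mollify $\tilde g$ to obtain smooth metrics $g_i$ converging to it in $C^1\cap W^{2,2}$. Their curvature tensors converge in $L^2$, so $\int q[g_i]\,dv_i\to\mathcal E$ by (4.4). Fix $\epsilon\in(0,1)$. For large $i$, Hölder's inequality and (4.5) give, with norms taken for $\tilde g$,
$$\begin{aligned}\int(6|\nabla\psi|^2_{g_i}+R_i\psi^2)\,dv_i&\ge\int\big(6(1-\epsilon)|\nabla\psi|_{\tilde g}^2+\tilde R\psi^2\big)\,d\tilde v-\epsilon\|\psi\|_{L^4}^2\\&\ge-\epsilon\,\big(1+\|\tilde R\|_{L^2}\big)\|\psi\|_{L^4}^2 .\end{aligned}$$
Thus $\liminf Y(g_i)\ge0$. By (4.1),
$$\mathcal E\le\limsup \frac{Y(g_i)^2}{144}\le|S^4|.\qquad\square$$

We now divide the volume among the walls. Let $\Sigma$ be a boundary component of a chamber $\Omega$. Let $D\subset\Omega$ be the set swept out by the inward normal geodesics from $\Sigma$, each followed as long as it realizes the distance to $\partial\Omega$. As $\Sigma$ varies, these sets partition $\Omega$ up to a null set. The ball $\mathbb B(k,h)$ always exists here, because $k=0$ and $k'\ge0$ imply $h>0$ by (2.1).

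**Lemma 4.3.** *With $\mathbb B=\mathbb B(k,h)$,*
$$|D|\le\frac{|\Sigma|}{|\partial\mathbb B|}\,|\mathbb B| ,\tag{4.6}$$
*and equality implies that $\Omega$ is isometric to $\mathbb B$.*

*Proof.* This is the comparison of [HK]; we include the equality case. Let $J''=-kJ$, $J(0)=1$ and $J'(0)=-h$, and let $t_0$ be the first positive zero of $J$. By the Riccati equation, the normal geodesics stop minimizing no later than $t_0$, and until then the normal exponential map has Jacobian at most $J^3$. This gives (4.6).

In the case of equality, every normal geodesic minimizes up to $t_0$, and the parallel hypersurfaces are umbilical. So $g=dt^2+J^2\gamma$ on $[0,t_0)\times\Sigma$. Since $J(t_0)=0$ and $\Sigma$ is connected, all these geodesics end at one interior point $o$.

Their final directions define a continuous injection of $\Sigma$ into the unit sphere at $o$. By invariance of domain it is onto. Thus $D$ is open and closed in $\Omega$, and $dt^2+J^2\gamma$ is the metric of $\Omega$ in polar coordinates about $o$. Smoothness at $o$ forces $J'(t_0)^2\gamma=(k+h^2)\gamma$ to be the unit round metric. Hence $\Omega=\mathbb B$. $\square$

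*Proof of Theorem 1.3.* Fix a wall $\Sigma_j$, and let $D,D'$ be the sets belonging to its two sides. Put
$$\mathcal S_j=k|D|+k'|D'|+\frac\sigma3|\Sigma_j|>0,$$
$$\mathcal E_j=k^2|D|+k'^2|D'|+\Big(kh+\frac23h^3+k'h'+\frac23h'^3\Big)|\Sigma_j| .$$
Then $\mathcal S=\sum\mathcal S_j$ and $\mathcal E=\sum\mathcal E_j$.

Since $\sigma=h+h'$, Lemma 2.4 shows that the value of $\mathcal S$ on $\mathbb B(k,h)\cup\mathbb B(k',h')$ is
$$\mathcal S_j^0=\frac{|S^4|}2\,\rho^2\Big(\frac1{1+\rho h}+\frac1{1+\rho h'}\Big).\tag{4.7}$$
If $k>0$, then $1+\rho h'>1-\rho h>0$ and $1-\rho^2h^2=k\rho^2$. So (4.7) yields
$$k\,\mathcal S_j^0<|S^4| .\tag{4.8}$$
This is trivially true if $k=0$, and it holds for $k'$ as well.

Let $\theta=|\Sigma_j|/(2\pi^2\rho^3)$. By Lemma 4.3 the deficits
$$d=\theta\,|\mathbb B(k,h)|-|D|,\qquad d'=\theta\,|\mathbb B(k',h')|-|D'|$$
are nonnegative. By Lemma 2.4,
$$\mathcal S_j=\theta\,\mathcal S_j^0-kd-k'd',\qquad \mathcal E_j=\theta\,|S^4|-k^2d-k'^2d' .\tag{4.9}$$
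Eliminating $\theta$ and using (4.8), we obtain
$$\frac{\mathcal E_j}{|S^4|}-\frac{\mathcal S_j}{\mathcal S_j^0}=kd\Big(\frac1{\mathcal S_j^0}-\frac k{|S^4|}\Big)+k'd'\Big(\frac1{\mathcal S_j^0}-\frac{k'}{|S^4|}\Big)\ge0 .\tag{4.10}$$
In particular $\mathcal E_j>0$. Summing over the walls and applying Lemma 4.2 gives
$$\frac{\mathcal S}{\max_j\mathcal S_j^0}\le\sum_j\frac{\mathcal S_j}{\mathcal S_j^0}\le\frac{\mathcal E}{|S^4|}\le1 .\tag{4.11}$$
By (2.2), this is the inequality $I\ge\min_jI_j$.

Suppose that equality holds and that some chamber $\Omega$ has $k>0$. Let $\Sigma_j$ be one of its walls. By (4.10) and (4.8), $d=0$ and $k'd'=0$. Lemma 4.3 gives $\Omega=\mathbb B(k,h)$, so $\theta=1$, and (4.9) gives $\mathcal E_j=|S^4|$. All the $\mathcal E_i$ are positive and their sum is at most $|S^4|$. Hence $\Sigma_j$ is the only wall.

Let $\Omega'$ be the other chamber. If $k'>0$, then $d'=0$ and $\Omega'=\mathbb B(k',h')$. If $k'=0$, then $\Omega'$ is Ricci-flat. Its boundary is a round sphere of radius $\rho$, with $\mathrm{II}'=\rho^{-1}\gamma$ by (1.1). Glue $\Omega'$ to the exterior of a Euclidean ball of radius $\rho$. By Lemma 2.3 the result is smooth and Ricci-flat, and by (B) it is $\mathbb R^4$. So $\Omega'=\mathbb B(0,h')$ in this case too. $\square$

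*Proof of Corollary 1.4.* Suppose first that $0\le k_-<k_+$. The false vacuum is a round sphere, with
$$\mathcal S=\frac{|S^4|}{k_+}=\frac{|S^4|\,\rho^2}{1-\rho^2h_+^2}.$$
Subtracting (4.7) and using (2.2) shows that the Coleman–De Luccia bubble has relative action $B$. The claim now follows from Theorem 1.3.

Suppose next that $k_+\le0$. By Theorem 1.1, the instanton differs from the false vacuum only by $N\ge1$ disjoint bubbles. We apply (2.3) to $\mathbb B(k_-,h_-)$ and to $\mathbb B(k_+,-h_+)$, and find that each bubble adds exactly $B$ to the action. Finally $B>0$, because $h_->-h_+>0$. So the relative action is $NB\ge B$, with equality only for $N=1$. $\square$

**Remark 4.4.** If $k_-<0<k_+$, the deficit of the true vacuum enters (4.10) with the wrong sign. One would need a lower bound for its volume, and Lemma 4.3 gives only an upper bound. We do not know whether Corollary 1.4 holds in that case.
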